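\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CR}{\bar\partial_J}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\stm}[2]{\par\medskip\noindent{\bf #1:} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\title[Closed forms and orbit curves]{Closed forms, obstruction bundles and the count of orbit curves in symplectic field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fabert proved that the moduli spaces of branched covers of orbit cylinders in rational symplectic field theory admit coherent regular perturbations for which all rigid counts vanish. We give a short proof. The cokernel of the linearized operator is represented by compactly supported closed forms with values in a flat symplectic bundle, so that gluing becomes extension by zero. The counts are evaluated by scaling the perturbation to zero in a Thom form.
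\end{abstract}

\maketitle
\tableofcontents

\section*{Main result and summary}

Rational symplectic field theory [EGH] counts punctured holomorphic spheres in a cylindrical manifold $\R\times V$. The spheres of zero $\omega$-energy, called orbit curves, cover the cylinder over a closed Reeb orbit. They form families of even dimension, yet their Fredholm index can be one. No choice of almost complex structure then makes them regular, and their contribution has to be found by perturbing the equation. We give a new proof of the following result of Fabert [F1].

\stm{Main Theorem}{Let $V$ be a closed manifold with a stable Hamiltonian structure whose closed orbits are nondegenerate, and let $J$ be any compatible cylindrical almost complex structure. There are compact perturbations of $\CR$ such that
\begin{itemize}
\item[(i)] every perturbed moduli space of rational orbit curves is regular;
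\item[(ii)] the perturbations are compatible with compactness and gluing;
\item[(iii)] every perturbed moduli space which has dimension zero modulo translation is finite, and its algebraic count is zero.
\end{itemize}}

The terms are explained in 0.3. The perturbations are single-valued, and there is no restriction on the dimension of $V$ or on the type of the orbit. As in [F1], the theorem implies that the differential strictly lowers the action; see section 4.

Our proof has two ingredients. The first is that the linearized Reeb flow makes the normal bundle of an orbit curve a \emph{flat symplectic} bundle, and the normal Cauchy--Riemann operator is the antilinear part of the flat connection. Stokes' theorem then characterizes certain complements to the image of this operator by conditions which do not mention any complex structure. These complements come from compactly supported closed forms, which can be carried unchanged to nearby curves and to glued curves. This replaces the linear gluing analysis of [F1], and it treats nodes as well as breaking.

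The second ingredient is to write the count as the integral of a Thom form and to scale the perturbation to zero. At zero the integrand vanishes, because the obstruction bundle has odd rank. The derivative of the integral is a sum of boundary terms, each containing as a factor the same integral for fewer punctures. This replaces the cobordism argument of [F1], together with the second compactified moduli space and obstruction bundle on which it takes place. No comparison of orientations under gluing is needed.

\medskip\noindent{\bf Remark:} The closest earlier work is [F1], on which [F2] and [F3] build. From it we take the plan of using coherent sections of an obstruction bundle, the idea that energy forces the normal operator to be injective, the induction on the number of punctures, and the role of odd rank. We use none of its lemmas. Hutchings and Taubes [HT] study obstruction bundles over branched covers in dimension three for a different gluing problem. Splitting twisted cohomology by a compatible complex structure is classical in the study of signatures of flat bundles; see Meyer [M], Atiyah [A] and the account in [KPW]. The Thom form is that of Mathai and Quillen [MQ]. The reduction to an obstruction bundle is standard [MS, section 7.2], and prescribing perturbations by gluing on long necks is a familiar device in Floer theory.

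\medskip
After an introductory section, section 1 describes the moduli spaces and their ends. Section 2 constructs the obstruction bundles, section 3 proves the main theorem, and section 4 records the consequence for the action filtration.

\setcounter{section}{-1}
\section{Introduction}

\subsection{Symplectic field theory}
Let $\dim V=2q+1$. A stable Hamiltonian structure consists of a closed two-form $\omega$ with one-dimensional kernel and a one-form $\lambda$, nonzero on $\ker\omega$, with $\ker\omega\subset\ker d\lambda$. The Reeb field $R$ spans $\ker\omega$ and satisfies $\lambda(R)=1$. Its flow preserves $\omega$ and $\xi=\ker\lambda$. The almost complex structure $J$ on $\R\times V$ is translation invariant, sends $\partial_s$ to $R$, and preserves $\xi$, on which $\omega(\cdot,J\cdot)$ is a metric. Nondegeneracy means that $1$ is not an eigenvalue of the linearized return map of any closed orbit, simple or iterated.

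\subsection{Orbit curves}
Fix a simple closed orbit $\gamma$ and identify $\R\times\gamma$ with $\C^*$. We call $\log|\cdot|$ the \emph{height}. A \emph{type} is a sequence $\m=(m_1,\dots,m_n)$ of nonzero integers with sum zero. It prescribes that the $i$th puncture is asymptotic to $\gamma^{|m_i|}$ and has the sign of $m_i$.

A map of this type in the relative homology class of a cover of $\R\times\gamma$ satisfies $\int u^*\omega=0$. If it is holomorphic, the integrand is a positive multiple of the squared norm of the $\xi$-component of $du$, so the map is itself a cover.

For $n=2$ we get the trivial cylinders. They have index zero and are regular by the argument of 2.1, and they are neither perturbed nor counted. From now on $n\ge3$. Adding asymptotic markers replaces each moduli space by a finite covering. We make all choices without markers and pull them back.

\subsection{Coherent compact perturbations}
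We use the terms as in [F1, section 3]. A perturbation is \emph{compact} if its linearization at each solution is a compact operator. The solutions are \emph{regular} if the linearized perturbed operator is onto at each of them.

Along the moduli space of orbit curves, a perturbation is a translation invariant section $\nu$ of a bundle which represents the cokernels of the linearization of $\CR$. \emph{Compatibility with compactness and gluing} is a condition on these sections. They must extend over the compactified moduli spaces, including the nodal curves, and on a broken curve the extension must be the direct sum of the sections chosen for its pieces. We also show that the zero set of the extension is a compact manifold with corners whose boundary consists of the broken solutions. As in [F1], no symmetry under reordering the punctures is imposed.

\section{Moduli space of orbit curves}

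\subsection{Branched covers}
For $A\subset\{1,\dots,n\}$ put $m_A=\sum_{i\in A}m_i$. Let $\M^0(\m)$ be the space of stable genus zero curves $(\bar\Sigma,z_1,\dots,z_n)$, possibly nodal, together with a holomorphic map
\[ h:\Sigma=\bar\Sigma\setminus\{z_1,\dots,z_n\}\to\C^* \]
having a pole of order $m_i$ at $z_i$. A pole of negative order is a zero.

Such an $h$ exists if and only if $m_A=0$ whenever $A$ is the set of punctures on one side of a node, and it is then unique up to a constant factor. Thus $\M^0(\m)$ is a holomorphic $\C^*$-bundle over an open subset of the compact complex manifold $\overline{\M}_{0,n}$ of stable curves [K]. The quotient $\M(\m)=\M^0(\m)/\R$ is a circle bundle over that subset. It is an oriented manifold of dimension $2n-5$. Curves of a fixed topological type with $k$ nodes form a \emph{stratum} of codimension $2k$.

\subsection{Necks and compactification}
A \emph{critical leaf} of $\Sigma$ is a component of a level set of the height which contains a node or a zero of $dh$. The complement of the critical leaves consists of cylinders on which $h$ is an unbranched covering of an annulus. There are $n$ half-infinite ones, the \emph{ends}. The others are the \emph{necks}. If $A$ is the set of punctures on the upper side of a neck, then $h$ has degree $m_A>0$ on the neck.

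Consider a region without punctures bounded by two regular level circles. It contains no node, by stability and because the circles have nonzero degree. So it is an annulus on which the height is harmonic with constant boundary values, and it contains no critical leaf. Hence $A$ determines its neck, and each side of a neck has at least two punctures. For $m_A>0$ and $2\le|A|\le n-2$, let $\ell_A(x)$ be the length in height of the $A$-neck of $x$, or $0$ if there is none. Put $\ell=\max_A\ell_A$, with $\ell=0$ if there is no such $A$.

Cut the $A$-neck and continue it to a half-infinite cylinder on each side. This gives two orbit curves $x',x''$ with $n',n''<n$ punctures, where $n'+n''=n+2$. We call them \emph{pieces}. Label the new puncture of each piece by the smallest label on the other piece, and order punctures by their labels. This fixes the types $\m',\m''$ and defines
\[ c_A:\{\ell_A>0\}\to\M(\m')\times\M(\m''). \]
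The other necks keep their lengths, and the result of several cuts does not depend on their order.

\stm{Proposition 1.1}{(a) For $T\ge0$ the set $\{\ell_A>T\}$ is open, and $c_A$ restricts to a surjective submersion on it. Each fibre consists of finitely many rays parametrized by $\ell_A$, and the rays form a finite covering $F_A$ of $\M(\m')\times\M(\m'')$. Strata are mapped submersively to products of strata.

(b) The sets $\{\ell\le T\}\subset\M(\m)$ are compact, and every compact set lies in one of them.}

\pf A compact part of a neck or an end persists under small deformations, with a root of $h$ as coordinate. So $\{\ell_A>T\}$ is open, and the heights of the critical leaves are bounded on compact subsets of $\M^0(\m)$. The latter bounds $\ell$ on compact sets.

Take $x'\in\M^0(\m')$ and $x''\in\M^0(\m'')$ whose new ends overlap in height. They can be glued along the overlap, compatibly with $h$, in $m_A$ ways, and the overlap becomes the $A$-neck. Each way depends holomorphically on $(x',x'')$ and is undone by cutting. Since $(n'-2)+(n''-2)=n-2$, it is an injective holomorphic map between manifolds of equal dimension, hence a local biholomorphism. It creates no nodes. Dividing by translations gives (a); moving along a ray pulls the two pieces apart.

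For compactness take a sequence in the closed set $\{\ell\le T\}$ whose domains converge in $\overline{\M}_{0,n}$. If every node of the limit has $m_A=0$, a subsequence converges in the circle bundle $\M(\m)$. Suppose instead that some node has $m_A\neq0$. This node is smoothed along the sequence. So on one component there is a coordinate $z$ in which the special points on the side of $A$ lie in $|z|<\epsilon$ and the others in $|z|>1/\epsilon$, with $\epsilon\to0$. Summing over the punctures of that component, we have
\[ zh'/h=-\sum m_i\,z/(z-z_i)\longrightarrow -m_A \]
uniformly on $\sqrt\epsilon\le|z|\le1/\sqrt\epsilon$. On this annulus the height is monotone in the radial direction, has bounded oscillation on circles, and changes by an amount tending to infinity. Hence $\ell\to\infty$, a contradiction. \epf

The proposition describes the compactification of [BEHWZ] in our case. After passing to a subsequence, each $\ell_A$ is bounded or tends to infinity, and the pieces obtained by cutting the unbounded necks converge. The limit building consists of these pieces $x_1,\dots,x_N$, joined in a tree with a choice of gluing at each joint, and arranged in $L$ levels with relative heights inside each level. We omit trivial cylinders. By (a), a neighbourhood of the building is parametrized by
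\begin{equation}\label{chart}
U_1\times\dots\times U_N\times O\times(g_0,\infty]^{L-1}.
\end{equation}
Here $U_i$ is a neighbourhood of $x_i$, the open set $O\subset\R^{N-L}$ records the relative heights, and the last factor records the gaps $g$ between levels. For large $g_0$, every joint is either broken or a long neck. A change of such coordinates shifts the large gaps by smooth functions of the remaining parameters. So with $e^{-g}$ as corner coordinates these are charts of a manifold with corners.

\section{Obstruction bundle and Fredholm theory}

\subsection{Linearized operator}
Give $\xi|_\gamma$ the connection whose parallel transport is the linearized Reeb flow. Its pullback to an orbit curve $x=(\Sigma,h)$ is a flat bundle $(E,\nabla)$ with parallel symplectic form $\omega$. The complex structure $J$ on $E$ need not be parallel. Nondegeneracy says:
\begin{equation}\label{nd}
\text{a parallel section of $E$ over a circle of nonzero degree is zero.}
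\end{equation}

For a stratum $S\subset\M^0(\m)$ we use the usual Banach bundle $\mathcal E\to\mathcal B$ [BM], [W]. The domain varies within its topological type. Maps are of class $W^{1,4}$, continuous at nodes, and lie in the homology class of the covers. In the directions tangent to $\R\times\gamma$ they have free asymptotic constants and a small exponential weight. By 0.2, the zero set of $\CR$ is $S$.

In a flow box with coordinate $\theta$ along $R$ and transverse coordinates $y$, the $\xi$-component of the equation reads $dy+J(\theta,y)\,dy\circ j=0$. So the linearization at $x$ is triangular. Its normal part is
\[ D:W^{1,4}(E)\to L^4(\Lambda^{0,1}\otimes E),\qquad Dv=(\nabla v)^{0,1}. \]
Its tangential part is the linearization for maps to $\C^*$. That part is onto with kernel $T_xS$, because $H^1(\bar\Sigma,\mathcal O)=0$ and $H^0(\bar\Sigma,\mathcal O)=\C$.

We use the standard Fredholm theory on smooth punctured surfaces with nondegenerate ends [Sch], [W]. The image of a Cauchy--Riemann operator is complemented by the kernel of its formal adjoint. Solutions of either homogeneous equation which lie in the relevant Sobolev space decay exponentially, with their derivatives. The index of $D$ is $-r(\m)$, where
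\[ r(\m)=q(n-2)-\sum_i\operatorname{sign}(m_i)\,\mu_{CZ}(\gamma^{|m_i|}). \]
The formula also holds for nodal curves, since each node adds $2q$ to the index on the normalization and imposes $2q$ matching conditions. It gives $r(\m)=r(\m')+r(\m'')$ for every cut.

For $E$-valued one-forms define the symmetric form $Q(\alpha,\beta)=\int_\Sigma\omega(\alpha\wedge\beta)$, and write $Q(\alpha)=Q(\alpha,\alpha)$. Splitting into complex linear and antilinear parts, and applying Stokes' theorem on each component, we obtain
\begin{equation}\label{Q}
Q(\alpha)=\|\alpha^{1,0}\|^2_{L^2}-\|\alpha^{0,1}\|^2_{L^2},\qquad
Q(\nabla v,\alpha)=0\ \text{ if }d^\nabla\alpha=0.
\end{equation}
Here $v$ and $\alpha$ are smooth on the normalization and decay exponentially.

Let $Z_x$ be the space of smooth closed $E$-valued one-forms which vanish near the punctures and nodes. Call $w\in Z_x$ \emph{exact} if $w=\nabla v$ with $v$ continuous at the nodes. By \eqref{nd}, $v$ then vanishes near the punctures. So exact forms lie in the kernel of
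\[ \pi_x:Z_x\to\coker D,\qquad w\mapsto[w^{0,1}]. \]

\stm{Lemma 2.1}{(a) $D$ is injective.

(b) If $\pi_x(w)=0$, then $Q(w)\ge0$, with equality only if $w$ is exact.

(c) There is a subspace of $Z_x$ on which $Q\le0$ and which $\pi_x$ maps onto $\coker D$.}

\pf Suppose $w^{0,1}=Dv$. Then $v$ is smooth and decays exponentially, and $w-\nabla v$ has type $(1,0)$. By \eqref{Q},
\[ Q(w)=Q(w-\nabla v)=\|w-\nabla v\|^2_{L^2}. \]
This proves (b). For $w=0$ it shows that $v$ is parallel, so $v=0$ by \eqref{nd} and connectedness. This proves (a).

On the normalization, let $\eta$ lie in the kernel of the formal adjoint of $D$. It has type $(0,1)$, and $Q(\nabla v,\eta)=-\langle Dv,\eta\rangle=0$ for all compactly supported $v$. So $\eta$ is closed. Consider all $w\in Z_x$ of the form $\eta+\nabla v$, with $\eta$ as above and $v$ a smooth exponentially decaying section on the normalization. They form a subspace on which $Q(w)=-\|\eta\|^2_{L^2}\le0$.

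Any $\beta$ in the target of $D$ can be written as $\eta+Dv_0$, where $v_0$ need not match at the nodes. On each end $\eta$ has an exponentially decaying primitive, obtained by integrating from infinity. Near each preimage of a node it has a primitive with any prescribed value at that point. Cutting off these primitives gives $v$ such that $w=\eta+\nabla v\in Z_x$ and $v=v_0$ at the preimages of the nodes. Then $v_0-v$ lies in the domain of $D$, and $\beta-w^{0,1}=D(v_0-v)$. This proves (c). \epf

By (a), the full linearization has kernel $T_xS$, and its cokernel is $\coker D$, of dimension $r(\m)$. The virtual dimension modulo translation is therefore $2n-5-r(\m)$.

\subsection{Cokernel bundle}
The next definition makes no reference to $J$ or $j$.

\stm{Definition 2.2}{An obstruction space at $x$ is a subspace $W_x\subset Z_x$ of dimension $r(\m)$ on which $Q\le0$ and which contains no nonzero exact form. An obstruction bundle over an open subset of $\M(\m)$ is a family of obstruction spaces locally spanned by $r(\m)$ smooth families of forms. Here a smooth family is required to be smooth on the universal curve, with support which is proper over the base and contains no node.}

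By Lemma 2.1(b), $\pi_x$ maps every obstruction space isomorphically onto $\coker D$. By (c), obstruction spaces exist: take a subspace of the space found there on which $\pi_x$ is an isomorphism.

Obstruction spaces can be transported. For $y$ in a small neighbourhood $U_x$ of $x$, choose maps $\kappa_y:\Sigma_y\to\Sigma_x$ which collapse the central circle of each annulus replacing a node of $x$. Away from these circles and the nodes they are to be diffeomorphisms depending smoothly on $y$. We can arrange that $\arg h_y$ is uniformly close to $\arg h_x\circ\kappa_y$. Parallel transport along short arcs of $\gamma$ then identifies the flat symplectic bundles $E_y$ and $\kappa_y^*E_x$.

The pullback $\kappa_y^*:Z_x\to Z_y$ preserves $Q$. Moreover $\kappa_y^*w$ is exact if and only if $w$ is, since a primitive is parallel near the collapsed circles and therefore descends. Hence an obstruction space at $x$ pulls back to an obstruction bundle over $U_x$.

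Conversely, let $y_0\in U_x$ have as many nodes as $x$. For $y$ near $y_0$, the forms of a smooth family vanish near the collapsed circles. So near $y_0$ every obstruction bundle is the pullback of a smooth family of obstruction spaces at $x$.

\stm{Proposition 2.3}{Let $C\subset\M(\m)$ be closed, with relatively compact complement. An obstruction bundle defined near $C$ extends to $\M(\m)$, unchanged on a smaller neighbourhood of $C$.}

\pf Let $B\subset U_x$ be a compact set of curves with as many nodes as $x$. We first extend the given bundle $W^0$ to a neighbourhood of $C\cup B$. Let $W^1$ be transported from $x$. On a neighbourhood $U$ of $C\cap B$ we may regard both as families of obstruction spaces at $x$. For $e\in\coker D_x$, let $w^0\in W^0$ and $w^1\in W^1$ be the preimages of $e$ under $\pi_x$.

Choose a smooth function $\chi$ with values in $[0,1]$, equal to $0$ near $C$ and to $1$ near $B\setminus U$. Put $w=(1-\chi)w^0+\chi w^1$. Then $\pi_x(w)=e$, so $w$ is not exact unless $e=0$. Since $\pi_x(w^0-w^1)=0$, Lemma 2.1(b) gives
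\[ Q(w)=(1-\chi)Q(w^0)+\chi Q(w^1)-\chi(1-\chi)Q(w^0-w^1)\le0. \]
As $e$ varies, these forms give an obstruction bundle over $U$. It agrees with $W^0$ near $C$ and with $W^1$ near $B\setminus U$, as required.

Now use downward induction on the number $k$ of nodes. Suppose the bundle is defined near $C$ and near all curves with more than $k$ nodes. Enlarge $C$ to a closed neighbourhood of both sets. The curves with $k$ nodes outside the interior of $C$ form a compact set, which is a finite union of sets $B$ as above. Extend over these one at a time. \epf

\subsection{Gluing by extension by zero}
The \emph{$T$-core} of a curve consists of its critical leaves and those points of its necks and ends which are within height $T$ of an adjacent critical leaf. If $\ell_A(x)>2T$, the $T$-core of $x$ is the disjoint union of the $T$-cores of its two pieces.

\stm{Lemma 2.4}{Let $W',W''$ be obstruction bundles over $\M(\m'),\M(\m'')$ whose forms are supported in the $T$-cores. Then extension by zero makes $c_A^*(W'\oplus W'')$ an obstruction bundle over $\{\ell_A>2T\}$.}

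\pf The rank is $r(\m')+r(\m'')=r(\m)$, and $Q(w'+w'')=Q(w')+Q(w'')\le0$. If $w'+w''=\nabla v$, then $v$ is parallel in the middle of the neck and vanishes there by \eqref{nd}. So $w'$ and $w''$ are exact, hence zero. Smoothness follows from the holomorphic dependence of the gluing in Proposition 1.1. \epf

\section{Perturbation theory and Euler numbers}

\subsection{Perturbed Cauchy--Riemann operator}
Let $W$ be an obstruction bundle over $\M(\m)$ and $\nu$ a section of it. We pull both back to $\M^0(\m)$.

\stm{Proposition 3.1}{On each stratum $S$, the form $\nu^{0,1}$ extends to a translation invariant compact perturbation of $\CR$ whose solutions are exactly the zeros of $\nu|_S$. They are regular if $\nu|_S$ is transverse to the zero section.}

\pf For $u\in\mathcal B$ let $x(u)\in S$ be the unique orbit curve with the same domain and the same asymptotic constants at $z_1$. Near $S$ write $u=\exp_{x(u)}\zeta$. Use a translation invariant metric and complex connection to transport $W_{x(u)}^{0,1}$ and $\nu(x(u))^{0,1}$ along these geodesics. We obtain, near $S$, a subbundle $\mathcal W\subset\mathcal E$ of rank $r(\m)$ and a section $\hat\nu$ of $\mathcal W$.

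Along $S$, the bundle $\mathcal W$ is a complement to the image of the linearization. So $\CR$, viewed as a section of $\mathcal E/\mathcal W$, has surjective linearization with kernel $TS$. By the implicit function theorem its zero set near $S$ is a manifold of the same dimension as $S$, and it contains $S$. Hence there is an invariant neighbourhood $\mathcal U$ of $S$ in which $\CR u\in\mathcal W_u$ implies $u\in S$.

Let $\beta$ be an invariant cutoff function supported in $\mathcal U$ and equal to $1$ near $S$. It can be taken to be a function of $x(u)$ and the smooth quantity $\|\zeta\|^4$. The equation $\CR u+\beta\hat\nu(u)=0$ has no solutions outside $\mathcal U$. Inside $\mathcal U$ it forces $u\in S$, and then $\nu(u)=0$.

At a solution $x$, the derivative of $\beta\hat\nu$ takes values in $\mathcal W_x$, so it has finite rank. On $T_xS$ it is the derivative of $\nu$. Thus the perturbed linearization is onto precisely when $\nu|_S$ is transverse at $x$. \epf

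The signs of solutions come from an orientation of the determinant line of the linearization over the space of smooth curves with markers [BM]. This line is $\Lambda^{\max}T\M^0\otimes\Lambda^{\max}W^*$, and $\M^0$ is complex. So we obtain an orientation of $W$ over the smooth curves with markers, and rigid solutions are counted with their signs as zeros of $\nu$. The orientation extends across the nodal curves, since they have codimension two. We need no other property of it.

\subsection{Gluing compatibility}
We choose the bundles and sections for all types together.

\stm{Definition 3.2}{A datum of type $\m$ consists of an obstruction bundle $W$ over $\M(\m)$, a Euclidean metric and a metric connection on $W$, and a section $\nu$ which is transverse to zero on every stratum. Data for all types are coherent if there are constants $T_\m>0$ with the following properties.
\begin{itemize}
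\item The forms in $W$ are supported in the $T_\m$-cores.
\item For every $A$ we have $T_\m\ge2\max(T_{\m'},T_{\m''})$, and on $\{\ell_A>T_\m\}$ the datum is the pullback under $c_A$ of the direct sum of the data of types $\m'$ and $\m''$.
\end{itemize}}

\stm{Proposition 3.3}{Coherent data exist.}

\pf We use induction on $n$. Choose $T>0$ at least twice as large as the constants of all types obtained by cutting $\m$. Lemma 2.4 defines a datum on each set $\{\ell_A>T\}$; its section is transverse on strata by Proposition 1.1(a). Where two necks are longer than $T$, both definitions give the sum of the data of the same three pieces, by induction. So we have a datum on $\{\ell>T\}$.

Let $C$ be the complement of a relatively compact open neighbourhood of $\{\ell\le T\}$. Extend $W$ from $C$ by Proposition 2.3. Extend the metric, the connection and the section by a partition of unity, without changing them near $C$.

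Choose a smooth compactly supported function $\chi\ge0$ which vanishes on $C$ and is positive wherever transversality fails. Choose finitely many sections $\sigma_i$ spanning $W$ over its support. By Sard's theorem, $\nu+\chi\sum a_i\sigma_i$ is transverse on all strata for almost all $(a_i)$. At points where $\chi=0$ the first jet of $\nu$ has not changed.

Finally take $T_\m\ge T$ so large that $\{\ell>T_\m\}\subset C$ and that the forms over the relatively compact set $\M(\m)\setminus C$ are supported in the $T_\m$-cores. \epf

\stm{Corollary 3.4}{Coherent data are compatible with compactness and gluing. The closure of $\nu^{-1}(0)$ in the compactification is a manifold with corners, and its boundary consists of the buildings all of whose pieces are zeros. If $r(\m)=2n-5$, then $\nu^{-1}(0)$ is a finite set of smooth curves.}

\pf Define $W$ and $\nu$ on a building as the direct sums over its pieces. By coherence, in a chart \eqref{chart} with large $g_0$ the section is $\nu(x_1)\oplus\dots\oplus\nu(x_N)$, whatever the other coordinates. So the extension is smooth, and its zero set in the chart is
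\[ \prod_{i=1}^N\bigl(U_i\cap\nu^{-1}(0)\bigr)\times O\times(g_0,\infty]^{L-1}. \]
This shows that every limit of solutions is a broken solution and that every broken solution can be glued.

If $r(\m)=2n-5$, the zeros are isolated, and transversality excludes them from the nodal strata. A zero with $\ell_A>T_\m$ would lie on a ray of zeros. So all zeros lie in the compact set $\{\ell\le T_\m\}$. \epf

\subsection{Vanishing of the Euler numbers}
We recall the Mathai--Quillen form [MQ]; see [BGV, section 1.6] for arbitrary rank. An oriented Euclidean bundle of rank $r$ with a metric connection carries a closed $r$-form $\Theta$ on its total space, with fibre integral one. At a vector $w$ it is $e^{-|w|^2/2}$ times a universal polynomial in the covariant differential of $w$ and the curvature. It is natural under pullbacks and under isomorphisms preserving all the structure, and it changes sign with the orientation. For a direct sum, $\Theta=\pm\Theta'\wedge\Theta''$.

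Suppose that the base is oriented of dimension $r$ and that $\nu$ is a transverse section. The integral of $(\rho\nu)^*\Theta$ over a compact set containing all zeros in its interior tends to their algebraic count as $\rho\to\infty$. Indeed, the Gaussian factor confines the integral to the zeros, and rescaling at a zero gives the fibre integral with the sign of that zero.

\stm{Theorem 3.5}{Let coherent data be given, and suppose $r(\m)=2n-5$. For every finite covering $\tM\to\M(\m)$ and every orientation of $W$ over $\tM$, the algebraic count of zeros of $\nu$ in $\tM$ is zero.}

\pf Pull $\Theta$ back by the map $(\rho,x)\mapsto\rho\,\nu(x)$ on $\R\times\tM$, and write the result as $\Omega_\rho+d\rho\wedge\tau_\rho$. The form $\Omega_\rho$ has top degree on $\tM$, and closedness gives
\[ \partial_\rho\Omega_\rho=d\tau_\rho. \]
Put $T=T_\m$ and let $K=\{\ell\le T\}\subset\tM$, a compact set.

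The rays of $\{\ell_A>T\}\subset\tM$ form a finite covering $\tF_A$ of $\M(\m')\times\M(\m'')$, of dimension $\dim\tM-1$. By coherence, on this region our forms are pulled back from $\tF_A$. Hence $\Omega_\rho$ vanishes there, and $\tau_\rho$ is the pullback of a top-degree form $\sigma_A$ on $\tF_A$. Where a second neck is longer than $T$ we can cut again and lose another dimension, so $\tau_\rho$ vanishes too. Thus $\Omega_\rho$ is supported in $K$, and $\sigma_A$ is supported in the compact set where both pieces have $\ell\le T$.

The integral $I(\rho)=\int_{\tM}\Omega_\rho$ tends to the count as $\rho\to\infty$. We prove by induction on $n$ that $I$ vanishes identically, for all coverings and orientations.

Multiplication by $-1$ on $W$ preserves the metric and the connection, and it fixes the zero section. It reverses the orientation, since $2n-5$ is odd. So $\Omega_0=-\Omega_0$, and $I(0)=0$.

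Let $\varphi$ have compact support and equal $1$ near $K$. A ray over a point where $\sigma_A\ne0$ starts on $K$ and leaves every compact set, so $d\varphi$ has integral $-1$ along it. Since $\tau_\rho$ vanishes on the overlaps of the regions $\{\ell_A>T\}$, we get, with suitable orientations of the $\tF_A$,
\[ \frac{dI}{d\rho}=\int_{\tM}\varphi\,d\tau_\rho=-\int_{\tM}d\varphi\wedge\tau_\rho=\sum_A\int_{\tF_A}\sigma_A. \]
For $n=3$ the sum is empty.

A subgroup of finite index in a product of two groups contains a product of subgroups of finite index. So each component of $\tF_A$ is finitely covered by a product $\tM'\times\tM''$ of connected finite coverings over which $W'$ and $W''$ can be oriented. It suffices to integrate $\sigma_A$ over this product. There multiplicativity of $\Theta$ gives
\[ \sigma_A=\pm\,\tau'_\rho\wedge\Omega''_\rho\pm\Omega'_\rho\wedge\tau''_\rho, \]
where the primed forms are defined from $\nu'$ and $\nu''$ in the same way.

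The first summand vanishes unless both factors have top degree. In that case both have compact support, by the dimension argument above, and $r(\m'')=2n''-5$. Its integral is then $\pm\int\tau'_\rho\cdot\int\Omega''_\rho$, which is zero by induction. The second summand is treated in the same way. Hence $I$ is constant, and $I=I(0)=0$. \epf

\noindent{\it Proof of the main theorem:} For each simple orbit choose coherent data by Proposition 3.3. Proposition 3.1 turns them into compact perturbations satisfying (i). Corollary 3.4 gives (ii) and the finiteness in (iii). Theorem 3.5, applied to the covering given by the asymptotic markers, shows that the counts are zero. \epf

\section{Consequences}

We consider the Hamiltonian of rational symplectic field theory without additional marked points.

\stm{Corollary 4.1}{For the perturbations above, the part of the Hamiltonian which counts curves of zero $\omega$-energy vanishes. In any construction of contact homology or rational symplectic field theory which uses these perturbations for the orbit curves, the differential strictly lowers the action.}

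\pf A term of the differential lowers the action by the $\omega$-energy of the curves it counts, and this energy is nonnegative. A connected punctured curve of zero energy is an orbit curve. Trivial cylinders have index zero and are not counted, and the remaining orbit curves contribute zero by the main theorem. \epf

As in [F1], the second sentence of the corollary presupposes a construction of the theory for curves of positive energy. Theorem 3.5 applies to all data which are coherent in the sense of Definition 3.2. We do not address the invariance of the count under more general perturbations, which [F1] also discusses and which the main theorem does not require.

\end{document}
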